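\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\ku}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\title{Non-unitarisable representations with almost transitive diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In its approximate form, the isometric part of Mazur's rotation problem asks whether a group acting almost transitively on the sphere of an equivalent norm on Hilbert space must be unitarisable. We show that this fails after a single extension: there is a bounded non-unitarisable group of triangular block matrices whose two diagonal representations are unitary and almost transitive. Over the reals, we obtain an almost transitive orthogonal representation with a non-inner bounded derivation. The main tool is an operator version of Jung's theorem.

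In the positive direction, we prove that an almost transitive renorming of Hilbert space whose fourth power is a polynomial is euclidean.
\end{abstract}

\maketitle

\section{Introduction}
A subgroup $G$ of the general linear group ${\rm GL}(\ku H)$ of a Hilbert space is {\em bounded} if $\sup_{g\in G}\norm g<\infty$, which amounts to $G$ preserving some equivalent norm. It is {\em unitarisable} if this norm can be chosen euclidean. A group of linear isometries of a Banach space is {\em transitive} if it has a single orbit on the unit sphere and {\em almost transitive} if its orbits are dense in the sphere. The same terms are applied to a norm when they hold for its isometry group.

The rotation problem of S. Mazur \cite{Banach} asks whether every separable transitive Banach space is a Hilbert space. Its isometric part, which concerns renormings of Hilbert space, is meaningful without separability. Since ultrapowers of almost transitive spaces are transitive, it then takes the following form (see the survey \cite{CFR}).

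\begin{prob}\label{prob}
Is every almost transitive equivalent norm on a Hilbert space euclidean?
\end{prob}

An almost transitive group preserves only one equivalent norm, up to scalar multiples. So the question is whether almost transitivity forces a bounded group to be unitarisable. The difficulty in looking for a counter-example is that the two properties come from unrelated constructions. Almost transitive spaces can be obtained by repeatedly gluing copies of a space along a line, as in the work of W. Lusky \cite{lusky}, but this gives no control of the distance to Hilbert space. On the other hand, the standard non-unitarisable representations come from actions on trees \cite{pisier, pytlik}, and have very small orbits.

V. Ferenczi and C. Rosendal \cite{FR} approached these questions through bounded groups of upper triangular block matrices. Recall that a {\em derivation} associated to a unitary or orthogonal representation $\lambda$ of a group $G$ on $\ku H$ is a map $d\colon G\to \ku B(\ku H)$ satisfying $d(gf)=\lambda(g)d(f)+d(g)\lambda(f)$. If $d$ is bounded, then
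$$
\lambda_d(g)=\begin{pmatrix}\lambda(g)&d(g)\\0&\lambda(g)\end{pmatrix}
$$
is a bounded representation. It is unitarisable if and only if $d$ is {\em inner}, i.e., $d(g)=A\lambda(g)-\lambda(g)A$ for some $A\in \ku B(\ku H)$. It is shown in \cite{FR} that, when $\lambda$ is irreducible and $d$ is not inner, the whole matrix depends strongly continuously on either diagonal entry. Thus a non-inner derivation is a considerable constraint on $\lambda$, and one might expect almost transitivity to rule it out. Our main result shows that it does not.

\begin{thm}\label{main}
There are separable complex Hilbert spaces $\ku H_1$, $\ku H_2$, a group $G$ and a bounded non-unitarisable representation
$$
\pi(g)=\begin{pmatrix}u(g)&w(g)\\0&v(g)\end{pmatrix}
$$
of $G$ on $\ku H_1\oplus\ku H_2$ so that $u$ and $v$ are almost transitive unitary representations.
\end{thm}

Over the reals, the two diagonal representations may be taken to be equal.

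\begin{thm}\label{main real}
There is an almost transitive orthogonal representation on a separable real Hilbert space that admits a non-inner bounded derivation.
\end{thm}

In both theorems, the diagonal representations become transitive on passing to an ultrapower. To our knowledge, no non-unitarisable triangular representation with almost transitive diagonal was known. These examples do not settle Problem \ref{prob}, as they have an invariant subspace. They do show that it cannot be settled by proving that bounded cocycles between almost transitive representations are trivial.

For the representation of Theorem \ref{main}, the triangular overgroups, whose description is the main concern of \cite{FR}, can be determined completely.

\begin{cor}\label{largest}
The representation $\pi$ of Theorem \ref{main} can be chosen so that, among the bounded subgroups of ${\rm GL}(\ku H_1\oplus \ku H_2)$ containing $\pi[G]$ and leaving $\ku H_1$ invariant, there is a largest one.
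\end{cor}

The construction requires infinitely many successive gluings along a line, so no loss in the bound of the cocycle can be afforded at any step. What makes this possible is an operator version of Jung's theorem \cite{jung, routledge}, which says that a set of diameter $1$ in Hilbert space lies in a ball of radius $1/\sqrt2$. A special case of Theorem \ref{jung} below reads as follows. If $\ku Q\subseteq \ku B(\ku H_2,\ku H_1)$ has diameter $1$ and $x\in \ku H_2$ is a unit vector, then there is an operator $r$ with
$$
\norm{(q-r)h}^2\leqslant \norm h^2-\tfrac12|\ip hx|^2\qquad\text{for all } q\in \ku Q \text{ and } h\in \ku H_2.
$$
The constant $\frac12$ is exactly what is needed for two such sets to share the line $\C x$. To turn the gluings into symmetries, we use A. Robinson's method of existentially closed models (see \cite[Chapter 8]{hodges}).

Finally, we give a positive answer to Problem \ref{prob} for the simplest non-euclidean norms. Let us say that a norm on a real Banach space is {\em quartic} if $\norm x^4=P(x,x,x,x)$ for some continuous symmetric $4$-linear form $P$.

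\begin{thm}\label{quartic}
Every almost transitive quartic equivalent norm on a Hilbert space is euclidean.
\end{thm}

The proof uses the inner and outer ellipsoids studied by F. Cabello S\'anchez \cite{cabello}, with the observation that, for an almost transitive norm, they can be chosen to realise the Banach--Mazur distance to Hilbert space. For positive results of a different kind, concerning norms that are close to euclidean in the sense of a Schatten class, see M. Miglioli \cite{miglioli}.


\section{An operator version of Jung's theorem}\label{section jung}
In order to prove Theorems \ref{main} and \ref{main real} together, we work with a complex Hilbert space $\ku K$ equipped with an isometric involution $\sigma$. Throughout Sections \ref{section jung} and \ref{section symmetries}, either all involutions are linear or all are conjugate-linear.

Inner products are linear in the first variable and we write $q[h]=\ip{qh}h$. A bounded operator $q$ is {\em odd} if it is self-adjoint and $\sigma q\sigma=-q$, whereby $q[\sigma h]=-q[h]$. A unit vector $x$ is {\em pure} if $\sigma x=\pm x$, and the sign is its {\em parity}. Note that $\sigma$ commutes with the orthogonal projection onto any $\sigma$-invariant closed subspace, so compressions of odd operators to such subspaces are odd.

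\begin{thm}\label{jung}
Let $\ku Q$ be a non-empty set of odd operators with $\norm{q-q'}\leqslant 1$ for all $q,q'\in \ku Q$, and let $x$ be a pure vector. Then there is an odd operator $r$ so that
$$
\big|(q-r)[h]\big|\leqslant \norm h^2-\tfrac12|\ip hx|^2
$$
for all $q\in \ku Q$ and $h\in \ku K$.
\end{thm}

\begin{proof}
Replacing $\sigma$ by $-\sigma$ if necessary, we assume that $\sigma x=x$. Set $M={\rm Id}-\frac12\ip{\,\cdot\,}xx$. Since $M$ commutes with $\sigma$, it is enough to find an odd $r$ with $q-r\leqslant M$ for all $q\in \ku Q$.

We may assume that $\ku Q=\{q_1,\ldots,q_n\}$ is finite and that $\ku K$ is finite-dimensional. Indeed, fix $q_0\in \ku Q$ and solve the problem for each finite subset containing $q_0$, compressed to each finite-dimensional $\sigma$-invariant subspace containing $x$. The solutions, extended by $0$, have norm at most $\norm{q_0}+1$, and any cluster point in the weak operator topology is as required.

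In the real vector space of $n$-tuples of self-adjoint operators, consider the convex cone
$$
\ku C=\big\{(p_k-r)_{k\leqslant n}\;\big|\; p_k\geqslant 0 \text{ and } r \text{ is odd}\big\}.
$$
Odd operators have trace $0$. So, along a convergent sequence in $\ku C$, the $p_k$ and hence also $r$ remain bounded, which shows that $\ku C$ is closed. We must prove that $(M-q_k)_k\in \ku C$. Suppose not. Then, by separation, there are operators $\rho_k\geqslant 0$ so that $\rho=\sum_k\rho_k$ satisfies $\tr(\rho r)=0$ for all odd $r$, while
$$
\sum_k\tr(\rho_kq_k)>\sum_k\tr(\rho_kM).
$$
The odd operator $\rho-\sigma\rho\sigma$ is trace-orthogonal to both $\rho$ and $\sigma\rho\sigma$, and thus vanishes. That is, $\rho$ commutes with $\sigma$. Adding a small positive multiple of $\ip{\,\cdot\,}xx$ to $\rho_1$ preserves all of this, so we may also assume that $\rho[x]>0$.

Splitting the $\rho_k$ into operators of rank one and repeating the $q_k$ accordingly, we may suppose that $\rho_k=\ip{\,\cdot\,}{v_k}v_k$, with phases chosen so that $\ip{v_k}x\geqslant 0$. Thus
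\begin{equation}\label{violation}
\sum_kq_k[v_k]>\sum_k\norm{v_k}^2-\frac{s^2}2,\qquad\text{where } s=\Big(\sum_k\ip{v_k}x^2\Big)^{1/2}>0.
\end{equation}
Let $c_k=\ip{v_k}x/s$, so that the $c_k$ are real with $\sum_kc_k^2=1$, and set
$$
m=\sum_kc_kv_k=\frac{\rho x}s\qquad\text{and}\qquad h_k=v_k-c_km.
$$
Then $\sigma m=m$ and $\norm m\geqslant \ip mx=s$. Also, $\sum_kc_kh_k=0$, whence
$$
\sum_ka[v_k]=a[m]+\sum_ka[h_k]
$$
for every self-adjoint operator $a$. If $a$ is odd, the left hand side is $\tr(\rho a)=0$, while $a[m]=a[\sigma m]=-a[m]$. So
\begin{equation}\label{vanishing}
\sum_ka[\sigma h_k]=-\sum_ka[h_k]=0\qquad\text{for all odd } a.
\end{equation}

We now test the operators $q_k-q_l$ on the vectors
$$
v_{kl}=c_lv_k+c_k\sigma h_l=c_kc_lm+c_lh_k+c_k\sigma h_l.
$$
As $\sum_lc_l\sigma h_l=0$, we have $\sum_la[v_{kl}]=a[v_k]+c_k^2\sum_la[\sigma h_l]$ for all self-adjoint $a$. Applying this to $a=q_k$, together with (\ref{vanishing}), and then to $a={\rm Id}$, we obtain
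$$
\sum_{k,l}q_k[v_{kl}]=\sum_kq_k[v_k]
\qquad\text{and}\qquad
\sum_{k,l}\norm{v_{kl}}^2=2\sum_k\norm{v_k}^2-\norm m^2.
$$
Moreover, $\sigma v_{kl}=v_{lk}$, so $q_l[v_{kl}]=-q_l[v_{lk}]$. Since $\norm{q_k-q_l}\leqslant 1$, it follows that
$$
2\sum_kq_k[v_k]=\sum_{k,l}(q_k-q_l)[v_{kl}]\leqslant \sum_{k,l}\norm{v_{kl}}^2\leqslant 2\sum_k\norm{v_k}^2-s^2,
$$
contradicting (\ref{violation}).
\end{proof}

A {\em system} is a triple $S=(\ku K,\sigma,\ku Q)$, where $\ku K$ is separable and $\ku Q$ is a non-empty countable set of odd operators of diameter at most $1$. An {\em embedding} $e\colon S\to S'$ consists of a linear isometric embedding $e\colon \ku K\to \ku K'$ commuting with the involutions and a map $e\colon \ku Q\to \ku Q'$ so that
$$
e^*\big(e(q)-e(q')\big)e=q-q'\qquad\text{for all }q,q'\in \ku Q.
$$
In particular, the map on $\ku Q$ is injective. Only differences of operators are required to be preserved, and this is what will produce a cocycle.

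\begin{lemma}\label{gluing}
Let $x$ and $y$ be pure vectors of the same parity in systems $S$ and $S'$ respectively. Then there are embeddings $e\colon S\to S''$ and $e'\colon S'\to S''$ into a common system so that $ex=e'y$ and $e[x^\perp]\perp e'[\ku K']$.
\end{lemma}

\begin{proof}
Let $\ku K''=\C\oplus x^\perp\oplus y^\perp$ and define $e(tx+h)=(t,h,0)$ and $e'(ty+h')=(t,0,h')$. As $x$ and $y$ have the same parity, there is an isometric involution of $\ku K''$ commuting with $e$ and $e'$. Let $r$ and $r'$ be given by Theorem \ref{jung} for $(\ku Q,x)$ and $(\ku Q',y)$, and let $\ku Q''$ consist of the odd operators
$$
e(q)=e\circ(q-r)\circ e^*\qquad\text{and}\qquad e'(q')=e'\circ(q'-r')\circ e'^*
$$
for $q\in \ku Q$ and $q'\in \ku Q'$. Two operators of the same kind are at distance at most $1$. For two of different kinds and $z=(t,h,h')$, we have
$$
\big|\big(e(q)-e'(q')\big)[z]\big|\leqslant \big(\tfrac12|t|^2+\norm h^2\big)+\big(\tfrac12|t|^2+\norm{h'}^2\big)=\norm z^2.
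$$
So $\ku Q''$ has diameter at most $1$.
\end{proof}


\section{On systems with many symmetries}\label{section symmetries}
A {\em symmetry} of a system $(\ku K,\sigma,\ku Q)$ is a unitary operator $g$ commuting with $\sigma$ for which $g\ku Qg\inv$ is a translate of $\ku Q$. Our aim in this section is to pass from the embeddings of Lemma \ref{gluing} to symmetries. The arguments are adaptations of standard ones from model theory, but we include the proofs.

Observe first that a chain of embeddings $S_0\to S_1\to\ldots$ has a {\em limit} $S$. Its Hilbert space is the completion of $\bigcup_n\ku K_n$. To define its operators, fix $q_0\in \ku Q_0$. For $q\in \ku Q_n$, the differences between the images of $q$ and of $q_0$ in $S_m$, $m\geqslant n$, define compatible sesquilinear forms of norm at most $1$, and thus an odd operator on the completion. These operators form $\ku Q$. When no confusion can arise, we treat the embeddings of a chain as inclusions.

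The {\em type} of a finite tuple $(h_1,\ldots,h_n;q_1,\ldots,q_m)$ of elements of $\ku K$ and $\ku Q$ is the finite array of scalars
$$
\ip{h_a}{h_b},\qquad \ip{\sigma h_a}{h_b},\qquad \ip{(q_i-q_j)h_a}{h_b}.
$$
Embeddings preserve types. We say that $S$ is {\em existentially closed} if, whenever $S$ embeds into $S'$ and $\bar a$, $\bar b$ are finite tuples in $S$ and $S'$ respectively, the type of $(\bar a,\bar b)$ is a limit of types of tuples $(\bar a,\bar c)$ with $\bar c$ in $S$.

\begin{lemma}\label{closed}
Every system embeds into an existentially closed system.
\end{lemma}

\begin{proof}
We build a chain $(S_n)$ starting with the given system, and choose a countable dense subset of each $\ku K_n$. A task consists of a finite tuple $\bar a$ from such a dense subset and $\ku Q_n$, along with a set $U$ from a fixed countable basis for the space of arrays of some size. There are countably many tasks, and we attend to each of them at some stage $m\geqslant n$ as follows. If $S_m$ embeds into a system containing a tuple $\bar b$ so that the type of $(\bar a,\bar b)$ belongs to $U$, we let $S_{m+1}$ be such a system. Otherwise, $S_{m+1}=S_m$.

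An extension of the limit $S$ extends every $S_m$. So $S$ satisfies the required condition when the vectors of $\bar a$ come from one of the chosen dense subsets. The general case follows by approximating $\bar a$, since the type of a tuple bounds the norms of its vectors and $\norm{q_i-q_j}\leqslant 1$.
\end{proof}

\begin{lemma}\label{amalgamation}
Let $e_1\colon S\to S_1$ and $e_2\colon S\to S_2$ be embeddings of an existentially closed system. Then there are embeddings $f_1\colon S_1\to S_3$ and $f_2\colon S_2\to S_3$ with $f_1e_1=f_2e_2$.
\end{lemma}

\begin{proof}
View $e_1$ as an inclusion. Let $(h_a)$ be an orthonormal basis of $\ku K_1$ containing a basis of $\ku K$ and let $(q_i)$ enumerate $\ku Q_1$. For every $n$, there are $h_a^n\in \ku K$ and $q_i^n\in \ku Q$, $a,i\leqslant n$, whose type is within $1/n$ of that of $(h_a;q_i)_{a,i\leqslant n}$, and so that $h_a^n=h_a$ whenever $h_a\in \ku K$ and $q_i^n=q_i$ whenever $q_i\in \ku Q$.

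Consider the ultrapower of $\ku K_2$ along a non-principal ultrafilter on $\mathbb N$, with the induced involution. Sequences in $\ku Q_2$ define odd operators on it, at mutual distance at most $1$. Let $f_2$ be the diagonal embedding and set
$$
f_1h_a=(e_2h_a^n)_n\qquad\text{and}\qquad f_1(q_i)=\big(e_2(q_i^n)\big)_n.
$$
Then $f_1$ preserves types and so extends to a linear isometric embedding of $\ku K_1$. The projection of $\sigma f_1h_a$ onto $f_1[\ku K_1]$ is the unit vector $f_1\sigma h_a$, whence $\sigma f_1=f_1\sigma$. Clearly, $f_1e_1=f_2e_2$. It now suffices to let $\ku K_3$ be the closed span of the two ranges and to compress the operators in $f_1[\ku Q_1]\cup f_2[\ku Q_2]$ to $\ku K_3$.
\end{proof}

\begin{prop}\label{homogeneous}
Let $S_0$ be a system and $D_0$ a countable set of pure vectors in $S_0$. Then $S_0$ embeds into a system $S$ having a dense set $D\supseteq D_0$ of pure vectors so that
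\begin{itemize}
\item[(i)] for $x,y\in D$ of the same parity, there is a symmetry $g$ with $gx=y$,
\item[(ii)] for $x\in D$, there are symmetries $g_n$ fixing $x$ so that $g_nh\to 0$ weakly for all $h\in x^\perp$.
\end{itemize}
\end{prop}

\begin{proof}
We build a chain $S_0\to S_1\to\ldots$ in which, by Lemma \ref{closed}, all $S_n$ with $n\geqslant 1$ are existentially closed. We also choose increasing countable sets $D_n$, dense in the pure vectors of $S_n$ for $n\geqslant 1$. A {\em partial symmetry} of $S_n$ is a pair of embeddings $s,t\colon A\to S_n$ of an existentially closed system $A$, which we regard as the partial map $ts\inv$ on vectors and operators. It remains a partial symmetry of all later systems. We use three operations to pass from $S_n$ to $S_{n+1}$.

First, given $x,y\in D_n$ of the same parity, Lemma \ref{gluing} provides $e,e'\colon S_n\to S_{n+1}$ with $ex=e'y$. Taking $e'$ as the inclusion, we obtain a new partial symmetry that maps $x$ to $y$ and maps $\ku K_n\cap x^\perp$ into the orthogonal complement of $\ku K_n$.

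Secondly, given a partial symmetry $(s,t)$ of $S_n$, Lemma \ref{amalgamation} provides $f_1,f_2\colon S_n\to S_{n+1}$ with $f_1s=f_2t$. Taking $f_2$ as the inclusion, $(f_2,f_1)$ is a partial symmetry that extends the given one and has domain $S_n$.

Thirdly, by exchanging the roles of $s$ and $t$, we can extend a partial symmetry to one with range $S_n$.

We arrange that the first operation is applied infinitely often to every pair of vectors of the same parity in $D=\bigcup_nD_n$, and that each of the other two is applied infinitely often to the successive extensions of every partial symmetry so created. Let $S$ be the limit. Each of these partial symmetries then extends to a unitary operator $g$ commuting with $\sigma$, together with a permutation $\alpha$ of $\ku Q$ satisfying $\alpha(q)-\alpha(q')=g(q-q')g\inv$. So $\alpha(q)-gqg\inv$ does not depend on $q$, and $g$ is a symmetry. This proves (i). Taking $y=x$, we find, for infinitely many $n$, a symmetry fixing $x$ and mapping $\ku K_n\cap x^\perp$ into $\ku K_n^\perp$, which proves (ii).
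\end{proof}


\section{Triangular representations and derivations}
We apply Proposition \ref{homogeneous} to one specific system. Let $\ku K_0$ have the orthonormal basis $\{x,y\}\cup\{a_n,b_n\}_{n\geqslant 1}$. Let $\sigma$ be the linear or conjugate-linear involution that fixes $x$ and the $b_n$ and changes the sign of $y$ and the $a_n$. For orthonormal vectors $h,k$, write $[h,k]$ for the operator that exchanges $h$ and $k$ and vanishes on $\{h,k\}^\perp$. We let $\ku Q_0$ consist of the odd operators
$$
p_n=\tfrac1{\sqrt2}[x,a_n]\qquad\text{and}\qquad p_n'=\tfrac12[x,y]+\tfrac1{\sqrt2}[y,b_n].
$$
For $n\neq m$, the operators $p_n-p_m$ and $p_n'-p_m'$ have norm $1$. For all $n$ and $m$, the operator $p_n'-p_m$ is supported on the span of $a_m,x,y,b_n$, where its characteristic polynomial is $t^4-\frac54t^2+\frac14=(t^2-1)(t^2-\frac14)$. So it also has norm $1$, and $S_0=(\ku K_0,\sigma,\ku Q_0)$ is a system.

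Let $S=(\ku K,\sigma,\ku Q)$ and $D\supseteq\{x,y\}$ be given by Proposition \ref{homogeneous} and let $G$ be the group of symmetries of $S$. Since $\ku Q$ is bounded, for each $g\in G$ there is a unique operator $\beta(g)$ with
$$
g\ku Qg\inv+\beta(g)=\ku Q.
$$
The operators $\beta(g)$ are odd and uniformly bounded and, by uniqueness,
\begin{equation}\label{cocycle}
\beta(gf)=\beta(g)+g\beta(f)g\inv.
\end{equation}

\begin{lemma}\label{not inner}
There is no self-adjoint operator $k$ so that $\beta(g)=k-gkg\inv$ for all $g\in G$.
\end{lemma}

\begin{proof}
The statement is unaffected by translating $\ku Q$ by an odd operator. So we may assume that the images $q_n,q_n'\in \ku Q$ of $p_n,p_n'$ compress exactly to $p_n,p_n'$ on $\ku K_0$. For $h\in \ku K$, let $\psi(h)$ be the centre of the unique smallest closed ball containing the bounded set $\ku Qh$.

We begin by locating $\psi(x)$. For $n\neq m$, the vector $(q_n-q_m)x$ has norm at most $1$, while its projection $(a_n-a_m)/\sqrt2$ onto $\ku K_0$ has norm $1$. So these two vectors are equal, whereby
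$$
q_nx=c+\tfrac1{\sqrt2}a_n
$$
for some $c\in \ku K_0^\perp$ independent of $n$. For any $z\in \ku K$, we have $\norm{z-q_nx}^2\to\norm{z-c}^2+\frac12$. Since $\ku Qx$ has diameter at most $1$, it lies in the ball of radius $1/\sqrt2$ around $c$, and no ball of this or smaller radius around another point contains it. Thus $\psi(x)=c$. The same argument applied to the vectors $q_n'y$ shows that $\psi(y)=c'+\frac12x$ for some $c'\in \ku K_0^\perp$. Therefore,
\begin{equation}\label{asymmetry}
\ip{\psi(x)}y=0\qquad\text{and}\qquad \ip{\psi(y)}x=\tfrac12.
\end{equation}

Suppose now that $k$ exists. Then $\ku Q-k$ is invariant under conjugation by $G$. So every $g\in G$ fixing $x$ preserves the set $(\ku Q-k)x$ and hence fixes its centre $\psi(x)-kx$. With $g_n$ as in Proposition \ref{homogeneous} (ii), we find that
$$
\ip{\psi(x)-kx}y=\ip{\psi(x)-kx}{g_ny}\longrightarrow 0.
$$
Similarly, $\ip{\psi(y)-ky}x=0$. By (\ref{asymmetry}), $\ip{kx}y=0$ and $\ip{ky}x=\frac12$, which is impossible for a self-adjoint $k$.
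\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take $\sigma$ to be linear and let $\ku H_1$ and $\ku H_2$ be its two eigenspaces. Each $g\in G$ restricts to unitary operators $u(g)$ on $\ku H_1$ and $v(g)$ on $\ku H_2$, and both representations are almost transitive by Proposition \ref{homogeneous} (i). Odd operators map $\ku H_2$ into $\ku H_1$, and every bounded operator $\ku H_2\to\ku H_1$ is the restriction of exactly one odd operator. Let $w(g)$ be the restriction of $\beta(g)g$ to $\ku H_2$. By (\ref{cocycle}), $w(gf)=u(g)w(f)+w(g)v(f)$, so $\pi$ is a bounded representation.

If $\pi$ were unitarisable, $\ku H_1$ would have an invariant closed complement. This would be the graph of a bounded operator $L\colon \ku H_2\to \ku H_1$ with $w(g)=Lv(g)-u(g)L$. The odd extension $k$ of $L$ would then satisfy $\beta(g)=k-gkg\inv$, contradicting Lemma \ref{not inner}.
\end{proof}

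\begin{proof}[Proof of Theorem \ref{main real}]
We take $\sigma$ to be conjugate-linear, so that $\ku K$ is the complexification of the real Hilbert space $\ku H$ of $\sigma$-fixed vectors. Operators on $\ku H$ are identified with the operators on $\ku K$ commuting with $\sigma$. Then $G$ acts on $\ku H$ by an almost transitive orthogonal representation $\lambda$, and $q$ is odd exactly when $iq$ is a skew-adjoint operator on $\ku H$. By (\ref{cocycle}), $d(g)=i\beta(g)g$ is a bounded derivation associated to $\lambda$.

If $d$ were inner, we would have $i\beta(g)=A-gAg\inv$ for some $A\in \ku B(\ku H)$. As the left hand side is skew-adjoint, we could replace $A$ by its skew-adjoint part. Then $k=-iA$ would contradict Lemma \ref{not inner}.
\end{proof}

In either case, the group of all sequences in $G$ acts boundedly on the ultrapower along a non-principal ultrafilter on $\mathbb N$, and its diagonal representations are transitive. This representation is not unitarisable, since its restriction to the constant sequences contains the original one.

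For the corollary, we use the following result from \cite[Section 3]{FR}. If $Y\oplus Z$ is separable reflexive and $\Gamma\leqslant {\rm GL}(Y\oplus Z)$ is a bounded group leaving $Y$ invariant, then there is a continuous homogeneous map $\psi_\Gamma\colon Z\to Y$ so that every element of $\Gamma$ has the form
\begin{equation}\label{form}
\begin{pmatrix}u&u\psi_\Gamma-\psi_\Gamma v\\0&v\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{largest}]
Let $\Gamma$ be a bounded group containing $\pi[G]$ and leaving $\ku H_1$ invariant. Each of its two diagonal groups preserves an equivalent norm, which, by almost transitivity, is a multiple of the given one. So the diagonal entries of $\Gamma$ are unitary.

Set $\psi_0=\psi_{\pi[G]}$. The map $\chi=\psi_\Gamma-\psi_0$ satisfies $u(g)\chi=\chi v(g)$ for all $g\in G$. So, if $z\in D\cap \ku H_2$ and $g_n$ are as in Proposition \ref{homogeneous} (ii), the vector $\chi(z)\in z^\perp$ is fixed by all $g_n$ and must be $0$. By continuity and homogeneity, $\psi_\Gamma=\psi_0$.

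Thus $\Gamma$ is contained in the set of all matrices (\ref{form}), with $\psi_0$ in place of $\psi_\Gamma$, for which $u$ and $v$ are unitary and $u\psi_0-\psi_0v$ is linear. This set is a group, and it is bounded because $\psi_0$ is bounded on the unit ball.
\end{proof}


\section{Almost transitive quartic norms}
Let $(X,\norm\cdot)$ be an almost transitive real Banach space isomorphic to a Hilbert space, and write $N=\norm\cdot^2$. We use the same letter for a quadratic form and its symmetric bilinear form. By compactness for pointwise convergence, there is a least $\Lambda\geqslant 1$ for which the set
$$
\ku E=\{Q\text{ a quadratic form on }X\;|\; Q\leqslant N\leqslant \Lambda Q\}
$$
is non-empty. Thus $\sqrt\Lambda$ is the Banach--Mazur distance from $X$ to Hilbert space.

\begin{lemma}\label{contact}
For every unit vector $x$, there are $Q_x^-,Q_x^+\in \ku E$ with $Q_x^-(x)=\Lambda Q_x^+(x)=1$.
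\end{lemma}

\begin{proof}
Fix $Q\in \ku E$. By the minimality of $\Lambda$, the supremum and infimum of $Q$ on the unit sphere are $1$ and $1/\Lambda$. By almost transitivity, the same holds on the orbit of $x$. Since $\ku E$ is compact and contains $Q\circ g$ for every isometry $g$, the lemma follows.
\end{proof}

From now on, we assume that $N(x)^2=P(x,x,x,x)$ is quartic and, towards a contradiction, that $\Lambda>1$. The function $N$ is smooth away from $0$ and, for $x\neq0$, we write
$$
N(x+sh)=N(x)+2sJ(x,h)+s^2H_x(h)+O(s^3).
$$
Squaring and comparing the coefficients of $s^2$ gives
\begin{equation}\label{polar}
3P(x,x,h,h)=N(x)H_x(h)+2J(x,h)^2.
\end{equation}
For a unit vector $x$, the forms $Q_x^-$ and $\Lambda Q_x^+$ touch $N$ at $x$ from below and above. So
\begin{equation}\label{tangent}
Q_x^-(x,\cdot)=J(x,\cdot)=\Lambda Q_x^+(x,\cdot)
\end{equation}
and, since $Q_x^-\geqslant N/\Lambda$ and $Q_x^+\leqslant N$,
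\begin{equation}\label{pinch}
\Lambda\inv N(h)\leqslant N(x+h)-N(x)-2J(x,h)\leqslant \Lambda N(h).
\end{equation}
By homogeneity, (\ref{pinch}) holds for all $x\neq 0$. In particular, $\Lambda\inv N\leqslant H_x\leqslant \Lambda N$. For quartic norms, the lower bound improves the upper one. Namely, let
$$
\Lambda'=\frac{3\Lambda-1}{\Lambda+1}=\Lambda-\frac{(\Lambda-1)^2}{\Lambda+1},
$$
and note that $1<\Lambda'<\Lambda$.

\begin{lemma}\label{planes}
For all $x\neq 0$, we have $H_x\leqslant \Lambda'N$.
\end{lemma}

\begin{proof}
Fix a plane in $X$ and choose unit vectors $x,h$ in it maximising $H_x(h)$. We may assume that $H_x(h)>1$, so $h$ is not a multiple of $x$. Choose a unit vector $y$ in the plane with $J(x,y)=0$. Then, for some $a>0$ and $b$,
$$
N(tx+sy)^2=t^4+2at^2s^2+bts^3+s^4\qquad\text{and}\qquad H_x(tx+sy)=t^2+as^2.
$$
The function $z\mapsto H_z(h)$ is homogeneous of degree $0$ and is maximal on the plane at $x$, so $D^3N(x)(h,h,y)=0$. By homogeneity, $D^3N(x)(x,\cdot,\cdot)=0$. Hence $D^3N(x)(y,y,y)=0$, that is, $b=0$.

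If $a\leqslant 1$, then $H_x^2\leqslant N^2$ on the plane, contrary to our assumption. So $a>1$, whence $N(tx+sy)\geqslant t^2+s^2$ and $H_x(h)\leqslant a$. Now,
$$
N\big(t(x+y)+s(x-y)\big)^2=(2+2a)\Big(t^4+2\,\frac{3-a}{1+a}\,t^2s^2+s^4\Big).
$$
Therefore, $\frac{3-a}{1+a}=H_{x+y}(x-y)/N(x-y)\geqslant \Lambda\inv$, which means that $a\leqslant \Lambda'$.
\end{proof}

We shall need the criterion of J. Lindenstrauss and A. Pe\l czy\'nski \cite{LP} (see also \cite[Chapter 2]{factorization}). It states that $X$ is at distance at most $C$ from a Hilbert space provided that $\sum_i\norm{e_i}^2\leqslant C^2\sum_j\norm{f_j}^2$ for all finite families satisfying $\sum_i\phi(e_i)^2\leqslant \sum_j\phi(f_j)^2$ for every $\phi\in X^*$.

\begin{proof}[Proof of Theorem \ref{quartic}]
Let $0<\eps<\Lambda-1$. By the criterion, there are finite families of non-zero vectors so that
$$
\sum_ie_i\otimes e_i=\sum_jf_j\otimes f_j,\qquad \sum_jN(f_j)=1,\qquad \sum_iN(e_i)\geqslant \Lambda-\eps.
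$$
Here the equality of the tensors is obtained from the inequality in the criterion by enlarging the family $(e_i)$.

Suppose that $Q\in \ku E$. Then $\sum_jQ(f_j)=\sum_iQ(e_i)\geqslant 1-\eps$, so $\sum_j(N-Q)(f_j)\leqslant \eps$. Also, by (\ref{pinch}), for every unit vector $h$ and all real $s$,
$$
0\leqslant (N-Q)(f_j+sh)\leqslant (N-Q)(f_j)+2s\big(J(f_j,h)-Q(f_j,h)\big)+\Lambda s^2.
$$
Taking discriminants and summing over $j$, we get
\begin{equation}\label{gradient}
\sum_j\big(J(f_j,h)-Q(f_j,h)\big)^2\leqslant \Lambda\eps.
\end{equation}
By (\ref{tangent}), $Q_h^-(f_j,h)=\Lambda Q_h^+(f_j,h)$, whereby
$$
(\Lambda-1)J(f_j,h)=\Lambda\big(J(f_j,h)-Q_h^+(f_j,h)\big)-\big(J(f_j,h)-Q_h^-(f_j,h)\big).
$$
Applying (\ref{gradient}) to $Q_h^+$ and $Q_h^-$, we find that $\sum_jJ(f_j,h)^2\leqslant C\eps$, where $C=\Lambda\big(\frac{\Lambda+1}{\Lambda-1}\big)^2$. It follows that $\sum_{j,l}J(f_j,f_l)^2\leqslant C\eps$.

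Finally, by (\ref{polar}), the bound $H_x\geqslant \Lambda\inv N$, the equality of the two tensors and Lemma \ref{planes},
$$
\frac{(\Lambda-\eps)^2}\Lambda\leqslant \sum_{i,k}3P(e_i,e_i,e_k,e_k)=\sum_{j,l}3P(f_j,f_j,f_l,f_l)\leqslant \Lambda'+2C\eps.
$$
Letting $\eps\to0$ gives $\Lambda\leqslant \Lambda'$, which is absurd. So $\Lambda=1$ and the norm is euclidean.
\end{proof}

Let us end by pointing out where the construction stops short of Problem \ref{prob}. Odd operators satisfy $q[x]=0$ at the pure vectors along which we glue, and oddness is used in (\ref{vanishing}). To deform the norm itself, one would have to glue along vectors at which the forms $q[\,\cdot\,]$ differ. The first instance of this is the complex version of Theorem \ref{main real}.

\begin{prob}
Does some almost transitive unitary representation on a complex Hilbert space admit a non-inner bounded derivation?
\end{prob}


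\begin{thebibliography}{99}

\bibitem{Banach} S. Banach, {\em Th\'eorie des op\'erations lin\'eaires}, Monografie Matematyczne 1, Warszawa, 1932.

\bibitem{cabello} F. Cabello S\'anchez, {\em Wheeling around Mazur rotations problem}, arXiv:2109.01906.

\bibitem{CFR} F. Cabello S\'anchez, V. Ferenczi and B. Randrianantoanina, {\em On Mazur rotations problem and its multidimensional versions}, arXiv:2012.08344.

\bibitem{FR} V. Ferenczi and C. Rosendal, {\em Non-unitarisable representations and maximal symmetry}, arXiv:1409.0141.

\bibitem{hodges} W. Hodges, {\em Model theory}, Encyclopedia of Mathematics and its Applications 42, Cambridge University Press, 1993.

\bibitem{jung} H. Jung, {\em \"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math. 123 (1901), 241--257.

\bibitem{LP} J. Lindenstrauss and A. Pe\l czy\'nski, {\em Absolutely summing operators in $\mathcal L_p$-spaces and their applications}, Studia Math. 29 (1968), 275--326.

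\bibitem{lusky} W. Lusky, {\em A note on rotations in separable Banach spaces}, Studia Math. 65 (1979), 239--242.

\bibitem{miglioli} M. Miglioli, {\em On Schatten restricted norms}, arXiv:2002.08922.

\bibitem{factorization} G. Pisier, {\em Factorization of linear operators and geometry of Banach spaces}, CBMS Regional Conference Series in Mathematics 60, American Mathematical Society, 1986.

\bibitem{pisier} G. Pisier, {\em Similarity problems and completely bounded maps}, second edition, Lecture Notes in Mathematics 1618, Springer, 2001.

\bibitem{pytlik} T. Pytlik and R. Szwarc, {\em An analytic family of uniformly bounded representations of free groups}, Acta Math. 157 (1986), 287--309.

\bibitem{routledge} N. A. Routledge, {\em A result in Hilbert space}, Quart. J. Math. Oxford (2) 3 (1952), 12--18.

\end{thebibliography}
\end{document}
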